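\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\baf}{\equiv^{\operatorname{bf}}}
\newcommand{\nbaf}{\not\equiv^{\operatorname{bf}}}
\newcommand{\bafO}[1]{\equiv^{\operatorname{bf},#1}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal transfer of back-and-forth equivalence]{The optimal transfer of back-and-forth equivalence to group von Neumann algebras}
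\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldbring and Harrison-Trainor showed that $(1+\alpha)$-back-and-forth equivalent groups have $\alpha$-back-and-forth equivalent von Neumann algebras. We find the optimal form of this theorem. Equivalence of the groups at level $\alpha$ gives equivalence of the algebras at level $\alpha$, and for no countable $\alpha$ does it give level $\alpha+1$. No finite level guarantees that the algebras are elementarily equivalent, but equality of the weak second-order theories of the groups does. The lower bounds rest on a quantifier-free definition of a field $K$ inside $L(\PSL_n(K))$. We also prove transfer theorems for full group $\mathrm C^*$-algebras and for arbitrary tracial crossed products.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extent to which the logical properties of a group $G$ determine those of its von Neumann algebra $L(G)$. Group factors realize continuum many first-order theories \cite{BCI}, even among full factors \cite{Peterson}, and the theory of $G$ does not determine that of $L(G)$ \cite{Gold}. Goldbring and Harrison-Trainor \cite{GHT} obtained a positive result using the relations $\baf_\alpha$, defined by games of ordinal length $\alpha$ in which each move is a finite tuple. For every weak modulus $\Omega$, they proved
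\[
G\baf_{1+\alpha}H\ \Longrightarrow\ L(G)\bafO{\Omega}_\alpha L(H),
\]
and they deduced that $G\baf_\omega H$ implies $L(G)\equiv L(H)$. They left open even the possibility that some countable level forces $L(G)\cong L(H)$.

\begin{question}
For which $\alpha$ and $\beta$ does $G\baf_\alpha H$ imply $L(G)\bafO{\Omega}_\beta L(H)$? For which $\alpha$ does it imply $L(G)\equiv L(H)$?
\end{question}

We give a complete answer. A lower bound must exclude moduli such as $\Omega=0$, so we call $\Omega$ \textbf{nondegenerate} if its values on the standard basis vectors are bounded away from $0$. The $1$-Lipschitz modulus $\Omega_L$ and the universal modulus $\Omega_U$ are both nondegenerate.

\begin{thm}\label{summary}
Let $\alpha,\beta<\omega_1$ and let $\Omega$ be nondegenerate.
\begin{enumerate}
\item $G\baf_\alpha H$ implies $L(G)\bafO{\Omega}_\beta L(H)$ for all countable groups $G,H$ if and only if $\beta\leq\alpha$.
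\item $G\baf_\alpha H$ implies $L(G)\equiv L(H)$ for all countable groups $G,H$ if and only if $\alpha\geq\omega$.
\end{enumerate}
\end{thm}

The first part comes from the following more precise result.

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item For every ordinal $\alpha$ and weak modulus $\Omega$, if $G\baf_\alpha H$, then $L(G)\bafO{\Omega}_\alpha L(H)$, $C^*_r(G)\bafO{\Omega}_\alpha C^*_r(H)$, and $C^*(G)\bafO{\Omega}_\alpha C^*(H)$.
\item Let $1\leq\alpha<\omega_1$ and $n\geq4$. There is a family of continuum many countable fields $K$ of characteristic $0$ such that the groups $\PSL_n(K)$ are pairwise $\baf_\alpha$-equivalent, while no two of the factors $L(\PSL_n(K))$ are $\bafO{\Omega}_{\alpha+1}$-equivalent for any nondegenerate $\Omega$.
\end{enumerate}
\end{thm}

Part (1) is a short reorganization of the argument of \cite{GHT}. It is new for finite $\alpha$ and for $C^*(G)$, where it answers \cite[Question 5.2]{GHT}. The substance is in part (2). It answers \cite[Question 5.1]{GHT} negatively, and it does so with special linear groups, as was suggested there. Mere nonisomorphism could also be extracted from \cite[Corollary 6.6]{GHT}, which rests on Popa's strong rigidity theorem, because Bernoulli crossed products are group factors of wreath products. That route does not identify the level at which the factors differ. For related results on AF algebras, see \cite{DVVV}.

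For elementary equivalence, the level $\omega$ cannot be lowered, but the hypothesis can be weakened in a different direction.

\begin{thm}\label{elementary}\leavevmode
\begin{enumerate}
\item For every $m<\omega$, there are countable ICC groups $G\baf_m H$ with $L(G)\not\equiv L(H)$.
\item If $G$ and $H$ have the same weak second-order theory, then $L(G)\equiv L(H)$, $C^*_r(G)\equiv C^*_r(H)$, and $C^*(G)\equiv C^*(H)$.
\end{enumerate}
\end{thm}

The hypothesis of (2) follows from $G\baf_\omega H$ and does not even imply $G\baf_2H$. It holds for any two elementarily equivalent existentially closed groups, which answers \cite[Questions 5.4 and 5.5]{GHT} positively.

Both lower bounds come from one observation. In $\PSL_n(K)$, conjugation by an elementary matrix sends a root subgroup $U\cong(K,+)$ diagonally into a product of two root subgroups. Thus the comultiplication of $L(U)$ is implemented by a unitary of $L(\PSL_n(K))$, and an equation picks out the group elements of $L(U)$. This makes the discrete field $K$ definable in the factor from finitely many parameters, without quantifiers. We never have to locate the parameters in a second factor. A counting argument disposes of them in Theorem \ref{main}, and Tennenbaum's theorem does so in Theorem \ref{elementary}.

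Several ingredients are borrowed. Recognizing group elements by comultiplication is central to the work of Ioana, Popa, and Vaes \cite{IPV}. The definability of commutants from spectral gap is studied in \cite{Gap}. The counting argument is in the tradition of \cite{Connes,Ozawa,Popa}. Our fields come from the functor of Miller, Poonen, Schoutens, and Shlapentokh \cite{MPSS}.

Section 2 treats the games and the discrete constructions. Section 3 defines $K$ in $L(\PSL_n(K))$. Theorems \ref{main} and \ref{elementary} are proved in Sections 4 and 5, and Section 6 records what remains open. In Section 7 we answer \cite[Question 6.7]{GHT} for the universal modulus:

\begin{thm}\label{crossed}
If two trace-preserving actions satisfy $(G\acts M)\bafO{\Omega_U}_{1+\alpha}(H\acts N)$, then $M\rtimes G\bafO{\Omega}_\alpha N\rtimes H$ for every weak modulus $\Omega$.
\end{thm}

\section{Games and codings}

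\subsection{Back-and-forth relations}

We use the definitions of \cite[Section 2]{GHT}, which in the metric case adapt those of \cite{BDNT}. For classical structures, $(X,\vec a)\baf_0(Y,\vec b)$ means that the tuples have the same quantifier-free type. For $\alpha>0$, $(X,\vec a)\baf_\alpha(Y,\vec b)$ means that for all $\beta<\alpha$, every finite tuple $\vec c$ in $X$ has a response $\vec d$ in $Y$ with $(X,\vec a\vec c)\baf_\beta(Y,\vec b\vec d)$, and symmetrically.

We often play \emph{blockwise}. Suppose two relational structures are partitioned into blocks with a common index set. Suppose also that the relations on tuples meeting several blocks depend only on the indices of the entries, in the same way on both sides. If corresponding blocks, with any distinguished elements they contain, are $\baf_\beta$-equivalent, then so are the structures: one responds in each block separately.

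A tracial von Neumann algebra $(M,\tau)$ is a metric structure whose sorts are the operator norm balls, with metric $\|x-y\|_2$. All symbols carry their usual Lipschitz moduli. A \textbf{weak modulus} is a function $\Omega:[0,\infty)^\N\to[0,\infty]$ that is nondecreasing, subadditive, lower semicontinuous, separately continuous, and zero at zero. We apply it to finite sequences by appending zeros. A \textbf{basic $\Omega$-formula} is a continuous combination of atomic formulas whose formal modulus of continuity is at most $\Omega$. One sets
\[
r^\Omega_0(M\vec a,N\vec b)=\sup_\chi|\chi^M(\vec a)-\chi^N(\vec b)|,
\]
with $\chi$ ranging over these formulas. For $\alpha>0$, $r_\alpha^\Omega(M\vec a,N\vec b)$ is the maximum of
\[
\sup_{\beta<\alpha}\,\sup_{\vec c\in M}\,\inf_{\vec d\in N}r^\Omega_\beta(M\vec a\vec c,N\vec b\vec d)
\]
and the symmetric quantity. The relation $\bafO{\Omega}_\alpha$ means $r^\Omega_\alpha=0$. Each $r_\alpha^\Omega$ is a pseudo-distance obeying $\Omega$ in each tuple, and $r_\alpha^\Omega$ is nondecreasing in $\alpha$ \cite[Subsection 2.3]{GHT}.

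The $1$-Lipschitz modulus is $\Omega_L(\vec\delta)=\sup_i\delta_i$. The universal modulus depends on a list of the atomic formulas. We begin the list with $d(x_1,x_2)$, so that $\Omega_U(\vec\delta)\geq\sum_{i\geq1}i\delta_i$. This is the only property of $\Omega_U$ that we use.

\begin{remark}\label{omega0}
Put $\Omega_0=\min(1,\Omega_L)$. Suppose $\Omega(\mathbf e_i)\geq c>0$ for every basis vector $\mathbf e_i$. For $0<t\leq1$, subadditivity gives $\Omega(t\mathbf e_i)\geq c/\lceil1/t\rceil\geq ct/2$. Hence $\Omega\geq\frac c2\Omega_0$, and so $r^\Omega_\alpha\geq\frac c2r_\alpha^{\Omega_0}$. It therefore suffices to prove lower bounds for $\Omega_0$.
\end{remark}

\subsection{Local functors}

\begin{defn}
Let $\Phi$ be a functor from a class of classical structures, closed under substructures, to a class of classical or metric structures. The morphisms on both sides are the embeddings. We call $\Phi$ \textbf{local} if, for every $X$, the union of the images of the $\Phi(X_0)$, for $X_0\subseteq X$ finitely generated, is dense in each sort of $\Phi(X)$. Classical structures carry the discrete metric here.
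\end{defn}

The next lemma abstracts the proof of \cite[Lemma 4.2]{GHT}.

\begin{lem}\label{local}
If $\Phi$ is local and $X\baf_\alpha Y$, then $\Phi(X)\baf_\alpha\Phi(Y)$. In the metric case this holds for every weak modulus.
\end{lem}

\begin{proof}
Suppose $(X,\vec a)\baf_\alpha(Y,\vec b)$, and let $f:\langle\vec a\rangle\to\langle\vec b\rangle$ be the isomorphism sending $\vec a$ to $\vec b$. We show by induction on $\alpha$ that, for every tuple $\vec y$ in $\Phi(\langle\vec a\rangle)$ with image $\vec y\,'$ under $\Phi(f)$, we have $(\Phi(X),\vec y)\baf_\alpha(\Phi(Y),\vec y\,')$. For $\alpha=0$, this holds because embeddings preserve quantifier-free formulas.

Let $\beta<\alpha$, and let $\vec z$ lie in $\Phi(\langle\vec a\vec c\rangle)$ for some $\vec c$. Choose $\vec d$ with $(X,\vec a\vec c)\baf_\beta(Y,\vec b\vec d)$. The resulting isomorphism $g$ extends $f$, so by induction $\Phi(g)(\vec z)$ is a response to $\vec z$ at level $\beta$. In the classical case every $\vec z$ is of this form. In the metric case, we have shown that the continuous function $\vec z\mapsto\inf_{\vec z\,'}r^\Omega_\beta(\vec y\vec z,\vec y\,'\vec z\,')$ vanishes on a dense set, and hence everywhere. The other direction is symmetric.
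\end{proof}

\subsection{Equivalent graphs with many types}

The following is a variant of a standard construction in computable structure theory. We give the proof because we need the exact level.

\begin{lem}\label{graphs}
For $1\leq\alpha<\omega_1$, there are countable graphs $X_S$ with vertices $o_S$, for $S\subseteq\N$, such that whenever $S\neq S'$,
\[
X_S\baf_\alpha X_{S'}\quad\text{and}\quad(X_S,o_S)\nbaf_\alpha(X_{S'},o_{S'}).
\]
\end{lem}

\begin{proof}
We argue by induction on $\alpha$. For each $\beta<\alpha$, there are countable graphs $A\baf_\beta B$ with $A\nbaf_{\beta+1}B$. For $\beta=0$, take graphs with one and two vertices. For $\beta\geq1$, use the family at level $\beta$: since $X_\emptyset$ is countable, some $o_S$ has no response in $X_\emptyset$ at level $\beta$.

Choose $\beta_0\leq\beta_1\leq\cdots<\alpha$ so that every $\beta<\alpha$ is at most some $\beta_k$. Choose such a pair $A_k,B_k$ for each $\beta_k$. The graph $X_S$ has a ray $(I,0),(I,1),\ldots$ for every finite $I\subseteq\N$. For each $(I,k)$ it also has a block, which is a copy of $A_k$ if $k\in I\triangle S$ and of $B_k$ otherwise. Every vertex of this block is joined to $(I,k)$. Let $o_S=(\emptyset,0)$. A finite change in $S$ does not change the isomorphism type of $X_S$.

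Let $\beta<\alpha$ and let $\vec a$ be a tuple in $X_S$. Choose $m$ such that $\beta_m\geq\beta$ and $\vec a$ involves only positions $k<m$. We may assume that $S'$ agrees with $S$ below $m$. Corresponding blocks of $X_S$ and $X_{S'}$ are then identical for $k<m$ and $\baf_\beta$-equivalent for $k\geq m$. Blockwise play gives $(X_S,\vec a)\baf_\beta(X_{S'},\vec a)$. By symmetry, $X_S\baf_\alpha X_{S'}$.

Now suppose $(X_S,o_S)\baf_\alpha(X_{S'},o_{S'})$ and $k\in S\triangle S'$. Let $C$ and $C'$ be the two blocks at $(\emptyset,k)$. Given $\vec c$ in $C$, play $(\emptyset,1),\ldots,(\emptyset,k+2),\vec c$ at level $\beta_k$. The response begins with an induced path from $o_{S'}$. An induced path that steps from a ray into a block must end there, so the response begins with $(\emptyset,1),\ldots,(\emptyset,k+1)$. On each side, the block consists of the neighbors of $(\emptyset,k)$ other than $(\emptyset,k\pm1)$, which is a quantifier-free condition on the vertices played. The response to $\vec c$ is therefore a tuple $\vec d$ in $C'$ with $(C,\vec c)\baf_{\beta_k}(C',\vec d)$. By symmetry $A_k\baf_{\beta_k+1}B_k$, a contradiction.
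\end{proof}

\subsection{Coding structures in fields}

\begin{fact}[{\cite[Theorem 1.2, Subsection 5.1, Lemma 5.3]{MPSS}}]\label{mpss}
There are a functor $\mathcal F$ from graphs to fields of characteristic $0$ and integer polynomials $p(u,v)$ and $q(t,x,y)$ with the following properties.
\begin{enumerate}
\item $\mathcal F(X)$ is generated by elements $u_i,v_i,x_{ij},y_{ij}$ attached functorially to vertices $i$ and pairs $\{i,j\}$. The $u_i$ are distinct.
\item The zeros of $p$ in $\mathcal F(X)$ are exactly the pairs $(u_i,v_i)$.
\item For $i\neq j$, the polynomial $q(u_iu_j,x,y)$ has a zero in $\mathcal F(X)$ if and only if $\{i,j\}$ is an edge.
\item If $X$ is computable, then so is $\mathcal F(X)$.
\end{enumerate}
\end{fact}

For a field $K$, let $K^\rel$ be the relational structure given by the graphs of addition and multiplication. Every existential formula about $K$ can be rewritten as an existential formula about $K^\rel$.

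\begin{lem}\label{coding}
For each finite relational language, there is a local functor $F$ from its structures to fields of characteristic $0$, preserving countability and computability, together with injections $X\to F(X)$, $x\mapsto t_x$, such that:
\begin{enumerate}
\item The image of $X$, and the images of each relation and of its complement, are defined by existential formulas independent of $X$.
\item If $\alpha\geq1$ and $(F(X)^\rel,t_{\vec x})\baf_\alpha(F(Y)^\rel,t_{\vec y})$, then $(X,\vec x)\baf_\alpha(Y,\vec y)$.
\end{enumerate}
\end{lem}

\begin{proof}
List the relations and their complements as $R_1,\ldots,R_m$. Form a bipartite graph with a vertex of kind $0$ for each $x\in X$ and a vertex $(i,\vec x)$ of kind $i$ for each $\vec x\in R_i$. For each coordinate $l$, add a vertex of kind $(i,l)$ adjacent to $(i,\vec x)$ and $x_l$. Assign distinct odd lengths, each at least $3$, to the finitely many kinds. To each vertex attach two new cycles of the length assigned to its kind, meeting the rest of the graph only in that vertex.

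These are the only odd cycles. A vertex therefore has a given kind exactly when it has at least three neighbors and lies on a cycle of the corresponding length. So $X$ and the $R_i$ are defined existentially from edges and inequalities. Composing this construction with $\mathcal F$ gives $F$ and proves (1).

We prove (2) by induction on $\alpha$. Given $\beta<\alpha$ and $\vec x'$ in $X$, play $t_{\vec x'}$ at level $\beta$. In the same move, play witnesses to the formulas in (1) that place $t_{\vec x'}$ in the image of $X$ and describe the relations and nonrelations on $\vec x\vec x'$. The response consists of some $t_{\vec y'}$ and witnesses to the same formulas, so $(X,\vec x\vec x')\baf_0(Y,\vec y\vec y')$. If $\beta\geq1$, discard the witnesses and apply the induction hypothesis to obtain $\baf_\beta$. The other direction is symmetric.
\end{proof}

\section{Defining a field in a group von Neumann algebra}

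Write $u_g$ for the canonical unitaries of a group von Neumann algebra. Fix $n\geq4$. For a countable field $K$ of characteristic $0$, put $M_K=L(\PSL_n(K))$. The group is infinite and simple, hence ICC, so $M_K$ is a separable II$_1$ factor. Let $E_{ij}$ be the matrix units and let $e_{ij}(a)$ be the class of $1+aE_{ij}$, for $i\neq j$. Put
\[
v_a=u_{e_{1n}(a)},\qquad D=\{v_a:a\in K\}.
\]
Distinct elements of $D$ are at distance $\sqrt2$.

For $i\neq j$, fix a signed permutation matrix $w_{ij}\in\SL_n(\Z)$ with $w_{ij}E_{1n}w_{ij}^{-1}=E_{ij}$. Let $\vec p$ be the finite tuple of all the $u_{e_{ij}(1)}$ and $u_{w_{ij}}$. We use the same name for this tuple in every $M_K$. Abbreviate $u_{w_{ij}}xu_{w_{ij}}^*$ to $x_{(ij)}$, and define three terms with parameters $\vec p$:
\[
\mu_0(x,y)=x,\qquad\mu_1(x,y)=xy,\qquad\mu_2(x,y)=x_{(12)}\,y_{(2n)}\,x_{(12)}^*\,y_{(2n)}^*.
\]
The commutator identity $[e_{12}(a),e_{2n}(b)]=e_{1n}(ab)$ gives
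\[
\mu_1(v_a,v_b)=v_{a+b},\qquad\mu_2(v_a,v_b)=v_{ab}.
\]
On the unit ball, each $\mu_l$ is $4$-Lipschitz for the maximum of the two distances. This remains true if $\vec p$ is replaced by any tuple of contractions in any tracial von Neumann algebra.

\begin{lem}\label{definable}
There is a nonnegative basic formula $\phi(x,\vec p)$, with Lipschitz modulus and independent of $K$, that vanishes on $D$ and satisfies
\[
\dist(x,D)\leq\phi(x,\vec p)\qquad\text{for every contraction }x\in M_K.
\]
\end{lem}

\begin{proof}
Let $U=e_{1n}(K)$ and let $\mathbb E$ be the conditional expectation onto $L(U)$. We first bound $\|x-\mathbb Ex\|_2$. Put $J=\{2,\ldots,n-1\}$ and
\begin{align*}
\Sigma_1&=\{e_{ij}(1):i\in J\cup\{1\},\ j\in J,\ i\neq j\},& A_1&=\langle e_{1j}(1):j\in J\rangle,\\
\Sigma_2&=\{e_{ij}(1):i\in J,\ j\in J\cup\{n\},\ i\neq j\},& A_2&=\langle e_{in}(1):i\in J\rangle.
\end{align*}
Both $\Sigma_1$ and $\Sigma_2$ commute with $U$. Each pair $(\langle\Sigma_l\rangle,A_l)$ is isomorphic to $(\Z^{n-2}\rtimes\SL_{n-2}(\Z),\Z^{n-2})$, which has relative property (T) because $n-2\geq2$; see \cite{BHV}. In a unitary representation $\pi$ of $\langle\Sigma_l\rangle$, the projection $P_l$ onto the $A_l$-fixed vectors commutes with $\pi$, since $A_l$ is normal. Hence there is an integer $\kappa$, depending only on $n$, such that
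\[
\|\xi-P_l\xi\|\leq\kappa\sum_{s\in\Sigma_l}\|\pi(s)\xi-\xi\|.
\]

Apply this to the conjugation representation on $\ell^2(\PSL_n(K))$. An $A_l$-fixed vector is supported on elements with finite $A_l$-orbit. Suppose the matrix $g$ represents such an element and $1+E_{ij}$ is one of the given generators of $A_l$. Then $g(1+kE_{ij})g^{-1}=\lambda(1+kE_{ij})$ for some $k\geq1$ and scalar $\lambda$. Comparing eigenvalues gives $\lambda=1$, so $g$ commutes with $E_{ij}$. Thus $P_l$ is the coordinate projection onto the centralizer of $A_l$.

A matrix $g$ commutes with $E_{ij}$ exactly when its $i$th column and $j$th row vanish off the diagonal and $g_{ii}=g_{jj}$. The two centralizers therefore intersect in $U$. So $\mathbb E=P_1P_2$, and
\begin{equation}\label{gap}
\|x-\mathbb Ex\|_2\leq\kappa\gamma(x),\qquad\text{where }\gamma(x)=\sum_{l=1,2}\sum_{s\in\Sigma_l}\|u_sx-xu_s\|_2.
\end{equation}

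Next we locate $D$ inside $L(U)$. Let $c=u_{e_{21}(1)}$. Matrix multiplication gives
\[
e_{21}(1)\,e_{1n}(a)\,e_{21}(1)^{-1}=e_{1n}(a)\,e_{2n}(a).
\]
The products $e_{1n}(a)e_{2n}(b)$ are pairwise distinct. So for a contraction $y=\sum_a\lambda_av_a$ in $L(U)$,
\[
\|cyc^*-y\,y_{(2n)}\|_2^2=\sum_{a,b}|\lambda_a|^2\,|\delta_{ab}-\lambda_b|^2=\sum_a|\lambda_a|^2\,\|v_a-y\|_2^2.
\]
The last sum is at least $\|y\|_2^2\dist(y,D)^2$. Since $\dist(y,D)\leq2$, it follows that $\dist(y,D)\leq\theta(y)$, where
\[
\theta(x)=\|cxc^*-x\,x_{(2n)}\|_2+2\bigl|1-\|x\|_2\bigr|.
\]
The function $\theta$ vanishes on $D$ and is $5$-Lipschitz on the unit ball of $M_K$. Taking $y=\mathbb Ex$ gives $\dist(x,D)\leq\theta(x)+6\|x-\mathbb Ex\|_2$. By \eqref{gap}, we may take $\phi=\theta+6\kappa\gamma$.
\end{proof}

Once the parameters are named, the transfer theorem has a converse that loses no rounds. From now on, $\eta=1/100$.

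\begin{prop}\label{converse}
There is $\epsilon>0$, depending only on $n$, such that for all $K,K'$, all tuples $\vec a$ in $K$ and $\vec b$ in $K'$, and all ordinals $\alpha$,
\[
r^{\Omega_0}_\alpha(M_K\,\vec p\,v_{\vec a},\ M_{K'}\,\vec p\,v_{\vec b})<\epsilon\ \Longrightarrow\ (K^\rel,\vec a)\baf_\alpha((K')^\rel,\vec b).
\]
\end{prop}

\begin{proof}
Let $\chi$ range over the formulas $\phi(x_i,\vec p)$ and $\|\mu_l(x_i,x_j)-x_k\|_2$, with the entries of $\vec p$ treated as variables. There is $C\geq1$, independent of $i,j,k$, such that each $\min(\chi,1)/C$ is a basic $\Omega_0$-formula. Put $\epsilon=\eta/C$. By induction on $\alpha$, we derive the conclusion from a weaker hypothesis: there are tuples of contractions $\vec x,\vec y$ with
\[
r_\alpha^{\Omega_0}(M_K\,\vec p\,\vec x,\ M_{K'}\,\vec p\,\vec y)<\epsilon,\qquad\|x_i-v_{a_i}\|_2<\eta,\qquad\|y_i-v_{b_i}\|_2<\eta.
\]

Let $\alpha=0$ and suppose $\mu_l(v_{a_i},v_{a_j})=v_{a_k}$. Then $\|\mu_l(x_i,x_j)-x_k\|_2<5\eta$, so $\|\mu_l(y_i,y_j)-y_k\|_2<6\eta$. This gives $\|\mu_l(v_{b_i},v_{b_j})-v_{b_k}\|_2<11\eta<\sqrt2$, and hence $\mu_l(v_{b_i},v_{b_j})=v_{b_k}$. By symmetry, $\vec a$ and $\vec b$ satisfy the same atomic formulas.

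Now let $\beta<\alpha$ and let $\vec c$ be a tuple in $K$. There is a tuple of contractions $\vec z$ in $M_{K'}$ with $r^{\Omega_0}_\beta(\vec p\,\vec x\,v_{\vec c},\ \vec p\,\vec y\,\vec z)<\epsilon$. Since $\phi(v_{c_j},\vec p)=0$, we have $\phi(z_j,\vec p)<\eta$. By Lemma \ref{definable}, $\|z_j-v_{d_j}\|_2<\eta$ for some $d_j\in K'$. By induction, $\vec d$ is a response to $\vec c$ at level $\beta$. The other direction is symmetric.
\end{proof}

We will also use the truncation $T_R(x)=xf_R(x^*x)$ in a tracial von Neumann algebra, where $f_R(t)=\min(1,R/\sqrt t)$.

\begin{lem}\label{truncation}
$T_R$ is a retraction onto the operator norm ball of radius $R$, and it is $1$-Lipschitz for $\|\cdot\|_2$.
\end{lem}

\begin{proof}
Write $x=v|x|$ and $h=(|x|-R)_+$, so that $x-T_R(x)=vh$. If $\|y\|\leq R$, then $\operatorname{Re}\tau(hv^*y)\leq R\tau(h)=\tau(hv^*T_R(x))$. So $T_R$ is the nearest point projection onto a closed convex subset of $L^2$.
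\end{proof}

\section{The main result}

\begin{proof}[Proof of Theorem \ref{main}]
(1) An embedding of groups induces a trace-preserving embedding of their von Neumann algebras. It also induces isometric embeddings of their reduced and full $\mathrm C^*$-algebras \cite[Section 2.5]{BO}. The group ring is dense in each sort, by Kaplansky's theorem in the von Neumann case. So $L$, $C^*_r$, and $C^*$ are local functors, and Lemma \ref{local} applies.

(2) Take the graphs of Lemma \ref{graphs}. Put $K_S=F(X_S)$ and $M_S=M_{K_S}$. The functor $R\mapsto\PSL_n(\operatorname{Frac}R)$ on integral domains is local, as is $F$. By Lemma \ref{local}, the groups $\PSL_n(K_S)$ are pairwise $\baf_\alpha$-equivalent.

Write $r$ for $r^{\Omega_0}$. Let $\vec z_S$ be the tuple $(\vec p,v_a)$ in $M_S$, where $a=t_{o_S}$. Proposition \ref{converse} and Lemmas \ref{coding}(2) and \ref{graphs} give
\begin{equation}\label{separated}
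r_\alpha(M_S\vec z_S,\ M_{S'}\vec z_{S'})\geq\epsilon\qquad(S\neq S').
\end{equation}
Let $N$ be a separable tracial von Neumann algebra. We claim that $r_{\alpha+1}(M_S,N)<\epsilon/3$ for only countably many $S$. For each such $S$, choose $\vec y_S$ in $N$ with $r_\alpha(M_S\vec z_S,N\vec y_S)<\epsilon/3$. For $S\neq S'$, the triangle inequality and \eqref{separated} give
\[
\epsilon/3<r_\alpha(N\vec y_S,N\vec y_{S'})\leq\max_i\|y_{S,i}-y_{S',i}\|_2.
\]
The tuples $\vec y_S$ all have the same length, so the claim follows from separability.

Applying the claim to each $N=M_{S'}$, we see that the equivalence relation $r_{\alpha+1}(M_S,M_{S'})=0$ on subsets of $\N$ has countable classes. It therefore has continuum many classes. Choose one $S$ from each, and apply Remark \ref{omega0}.
\end{proof}

This proves Theorem \ref{summary}(1) for $\alpha\geq1$. For $\alpha=0$, any two groups are $\baf_0$-equivalent, whereas a trace-zero unitary in $L(\Z/2)$ has no approximate response in $L(1)=\C$.

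\begin{remark}
The fields $K_S$ embed in $\mathbb R$ \cite{MPSS}. For odd $n\geq5$, the groups in Theorem \ref{main}(2) are therefore the groups $\SL_n(K_S)$ themselves.
\end{remark}

It is conjectured in \cite[Section 4]{GHT} that the von Neumann algebra of such a special linear group determines the field. We obtain this up to countably many possibilities. The result parallels Popa's theorem that $G\mapsto L(G)$ is countable-to-one on ICC groups with property (T) \cite{Popa}, although our groups do not have property (T).

\begin{cor}\label{countable}
For $n\geq4$, the map $K\mapsto L(\PSL_n(K))$ is countable-to-one on isomorphism classes of countable fields of characteristic $0$.
\end{cor}

\begin{proof}
Suppose that $\pi_K:M_K\to N$ are isomorphisms for uncountably many pairwise nonisomorphic $K$. By separability, there are two of these fields, $K$ and $K'$, for which corresponding entries of $\pi_K(\vec p)$ and $\pi_{K'}(\vec p)$ are at distance less than $\epsilon$. Then $r^{\Omega_0}_\alpha(M_K\vec p,M_{K'}\vec p)<\epsilon$ for every $\alpha$. By Proposition \ref{converse}, $K^\rel\baf_\alpha(K')^\rel$ for every $\alpha$. Scott's theorem gives $K\cong K'$, a contradiction.
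\end{proof}

\section{Elementary equivalence}

\subsection{No finite level suffices}

Theorem \ref{main}(2) does not by itself produce a first-order sentence distinguishing the factors. For that we use computability. A group is computable if it has a copy with computable multiplication and decidable equality. Finite structures count as computable.

\begin{prop}\label{computable}
If $M_K\equiv L(G)$ for a computable group $G$, then every first-order sentence true in $K^\rel$ has a computable model.
\end{prop}

\begin{proof}
Let $\vec q$ be a tuple of contractions, of the same length as $\vec p$, in a tracial von Neumann algebra. We evaluate $\phi$ and the $\mu_l$ with $\vec q$ in place of $\vec p$. All variables range over the unit ball. Put $D_t=\{x:\phi(x)<t\}$ and $s(x,y)=\max(\phi(x),\phi(y))$. Let $\Theta(\vec q)$ be the maximum of $\inf_z\phi(z)$ and the formulas
\begin{gather*}
\sup_{x,y}\min\bigl\{3\eta-s(x,y),\ \|x-y\|_2-6\eta,\ 1+\eta-\|x-y\|_2\bigr\},\\
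\sup_{x,y}\min\bigl\{3\eta-s(x,y),\ \inf_z\max\bigl(\phi(z),\|\mu_l(x,y)-z\|_2-12\eta\bigr)\bigr\}
\end{gather*}
for $l=0,1,2$. Lemma \ref{definable} gives $\Theta(\vec p)=0$ in $M_K$.

Suppose that $\Theta(\vec q)<\eta$. Then $D_\eta\neq\emptyset$, and for all $x,y\in D_{2\eta}$:
\begin{enumerate}
\item[(a)] either $\|x-y\|_2<7\eta$ or $\|x-y\|_2>1$;
\item[(b)] for each $l$, there is $z\in D_\eta$ with $\|\mu_l(x,y)-z\|_2<13\eta$.
\end{enumerate}
By (a), the condition $\|x-y\|_2<7\eta$ is an equivalence relation on $D_{2\eta}$. By (b) with $l=0$, each class meets $D_\eta$, and it does so in an open set. For $x,y,z\in D_{2\eta}$, the number $\|\mu_l(x,y)-z\|_2$ is either less than $20\eta$ or greater than $1-13\eta$. Passing to equivalent elements changes it by less than $35\eta$, and so preserves the alternative. Thus the conditions $\|\mu_l(x,y)-z\|_2<1/2$, for $l=1,2$, define two ternary relations on the quotient, while $l=0$ defines equality. Call this structure $K(\vec q)$. In $M_K$ we have $K(\vec p)\cong K^\rel$.

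We translate each classical formula $\psi$ into a $[0,1]$-valued formula $\psi^*$. Choose continuous $g,h:[0,\infty)\to[0,1]$ such that $g=0$ on $[0,\eta]$, $g=1$ on $[2\eta,\infty)$, $h=0$ on $[0,1/4]$, and $h=1$ on $[3/4,\infty)$. The atomic formulas translate to $h(\|\mu_l(x,y)-z\|_2)$, and
\begin{gather*}
(\neg\psi)^*=1-\psi^*,\qquad(\psi\wedge\chi)^*=\max(\psi^*,\chi^*),\\
(\exists y\,\psi)^*=\inf_y\max\bigl(g(\phi(y)),\psi^*\bigr).
\end{gather*}
By induction, on tuples from $D_{2\eta}$ the value of $\psi^*$ is $0$ if $\psi$ holds of their classes in $K(\vec q)$, and $1$ otherwise. In the existential step, any witness can be taken in $D_\eta$, and elements outside $D_{2\eta}$ contribute the value $1$.

Now let $\psi$ be a sentence true in $K^\rel$. The sentence $\inf_{\vec q}\max(\Theta(\vec q),\psi^*(\vec q))$ has value $0$ in $M_K$, and hence in $L(G)$. By Lemma \ref{truncation}, the elements $T_1(x)$, for $x\in\Q(i)[G]$, are dense in the unit ball. We can therefore choose $\vec q$ among them with $\Theta(\vec q)<\eta$ and $\psi^*(\vec q)<1$. Then $K(\vec q)\models\psi$.

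Given $x\in\Q(i)[G]$, we can compute an upper bound for $\|x\|$. Polynomial approximation of $f_1$ then lets us compute elements of $\Q(i)[G]$ approximating $T_1(x)$ in operator norm to any prescribed accuracy. So $\phi$ and $\|\mu_l(\cdot,\cdot)-\cdot\|_2$ are computable real functions on our dense set. It follows that
\[
\{x\in\Q(i)[G]:\phi(T_1(x))<\eta\}
\]
is computably enumerable. By density, it represents every element of $K(\vec q)$. On these representatives, equality and the two relations are decidable, because the relevant distances avoid $[1/4,3/4]$. Hence $K(\vec q)$ has a computable copy.
\end{proof}

We need a finite form of Tennenbaum's theorem. It holds because $I\Sigma_1$ is finitely axiomatizable \cite{HP} and even $I\Delta_0$ has no computable nonstandard model \cite{McAloon}.

\begin{fact}\label{tennenbaum}
There is a sentence true in $(\N,+,\cdot)$ all of whose computable models are isomorphic to $(\N,+,\cdot)$.
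\end{fact}

We also need a standard property of ordinals.

\begin{lem}\label{ordinals}
Any two nonzero ordinals of the form $\omega^m\xi$ are $\baf_m$-equivalent as linear orders.
\end{lem}

\begin{proof}
The case $m=0$ is trivial. Let $\gamma,\delta$ be nonzero multiples of $\omega^{m+1}$. A tuple cuts $\gamma$ as $\gamma_0+1+\cdots+1+\gamma_k$, where $\gamma_k$ is again such a multiple. For $i<k$, write $\gamma_i=\omega^m\xi_i+\rho_i$ with $\rho_i<\omega^m$, and put $\delta_i=\omega^m\min(\xi_i,1)+\rho_i$. Put $\delta_k=\delta$. Then $\delta=\delta_0+1+\cdots+1+\delta_k$. By induction and blockwise play, this decomposition gives a response at level $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elementary}(1)]
We may assume $m\geq1$. For $Z\subseteq\N$, we define a structure $Y_Z$ in a finite relational language. It has a unary predicate $P$ naming a copy of $\N$ with the graphs of addition and multiplication. For each $j\in\N$, it has a linear order $C_j$, attached to $j$ by a binary relation. The order type of $C_j$ is $\omega^{m+1}$ if $j\in Z$, and $\omega^m$ otherwise. The structure $Y_\emptyset$ is computable. By Lemma \ref{ordinals} and blockwise play, $Y_Z\baf_mY_\emptyset$.

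The order $\omega^{m+1}$ has an $m$-fold limit point and $\omega^m$ does not. So a single first-order formula $\zeta(x)$ defines $Z$ in every $Y_Z$. Choose $k$ such that $\zeta$ is $\Sigma_k$. Let $Z$ be an arithmetical set that is not $\Sigma^0_k$, and let $\chi$ define it in $(\N,+,\cdot)$. Let $\psi_0$ say that $P$ satisfies the sentence of Fact \ref{tennenbaum} and that
\[
\forall x\in P\ \bigl(\zeta(x)\leftrightarrow\chi^P(x)\bigr),
\]
where $\chi^P$ is $\chi$ relativized to $P$. Then $Y_Z\models\psi_0$. In a computable model of $\psi_0$, the part $P$ would be standard, and thus computably isomorphic to $\N$. This would make $Z$ a $\Sigma^0_k$ set. So $\psi_0$ has no computable model.

Let $\psi$ consist of the field axioms and two further assertions. The first is that the existential formulas of Lemma \ref{coding}(1) for each relation and its complement are complementary on the defined domain. The second is that the structure they define satisfies $\psi_0$. Then $\psi$ holds in $F(Y_Z)^\rel$. In a computable model of $\psi$, the defined domain would be computably enumerable and the relations would be decidable on it, giving a computable model of $\psi_0$. So $\psi$ has no computable model.

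Put $G=\PSL_n(F(Y_\emptyset))$ and $H=\PSL_n(F(Y_Z))$. Lemma \ref{local} gives $G\baf_mH$. Since $G$ is computable, Proposition \ref{computable} gives $L(G)\not\equiv L(H)$.
\end{proof}

Together with \cite[Corollary 4.3]{GHT}, this proves Theorem \ref{summary}(2).

\subsection{A weaker sufficient condition}

Let $W(G)$ be the structure with three sorts: the group $G$, the semiring $(\N,+,\cdot)$, and the set of finite sequences from $G$. It is equipped with the length function and the relation ``$g$ is the $i$th entry of $s$''. By the \textbf{weak second-order theory} of $G$ we mean the first-order theory of $W(G)$. The functor $W$ is local, so $G\baf_\omega H$ implies $W(G)\equiv W(H)$.

\begin{proof}[Proof of Theorem \ref{elementary}(2)]
All the definitions below are made in $W(G)$ by formulas independent of $G$. Name a finite sequence of elements of $\Q(i)[G]$ by a sequence from $G$ and a number coding a matrix of coefficients. The coefficient of a given group element is definable, by quantifying over a code for the partial sums. In the same way, equality, the $*$-algebra operations, the trace, and $(y_j)_j\mapsto\sum_jy_j^*y_j$ are definable.

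Call a real-valued function $f$ definable if the relation $f(\vec x)<r$, for $r\in\Q$, is definable. Such functions are closed under suprema and infima over definable sets. The norms $\|\cdot\|_2$ and $\|\cdot\|_{\ell^1}$ on $\Q(i)[G]$ are definable. So are the reduced and full norms, because
\[
\|x\|_{C^*_r}=\sup_{y\neq0}\frac{\|xy\|_2}{\|y\|_2},\qquad\|x\|_{C^*}^2=\inf_{(y_j)}\Bigl\|x^*x+\sum_jy_j^*y_j\Bigr\|_{\ell^1},
\]
with $y$ and the $y_j$ in $\Q(i)[G]$. In the second formula, $\leq$ follows from positivity. For $\geq$, if $r>\|x\|^2_{C^*}$, then $r-x^*x$ is a finite sum of hermitian squares in $\C[G]$ by the Positivstellensatz for group algebras \cite{OzawaCEP}. One then approximates the coefficients by elements of $\Q(i)$.

In each of the three algebras, $\Q(i)[G]$ thus meets every sort in a definable dense subset. Consider the continuous formulas whose scalars lie in $\Q(i)$ and whose connectives are $\max$, $\min$, and rational affine maps. By induction, each is a definable function on $\Q(i)[G]$. The theory of $W(G)$ therefore determines the values of all such sentences, and these are uniformly dense among all sentences.
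\end{proof}

The next lemma uses the classical coding of arithmetic in existentially closed groups; see \cite[Section 3.3]{Hodges}. We include the form that we need.

\begin{lem}\label{ec}
If $G$ and $H$ are existentially closed groups and $G\equiv H$, then $W(G)\equiv W(H)$.
\end{lem}

\begin{proof}
We repeatedly solve a finite system in an HNN extension and conclude that it has a solution in $G$. First, $g\in\langle a\rangle$ if and only if $g$ commutes with everything that commutes with $a$. Next, any two elements of infinite order are conjugate. Consequently, $a$ has infinite order if and only if $a$ is conjugate to $a^2$ and $a\notin\langle a^2\rangle$. This is a first-order condition. Some $a\in G$ satisfies it, because the system $sas^{-1}=a^2$, $[t,a^2]=1$, $[t,a]\neq1$ has a solution in an extension of $G$.

Fix any such $a$. Addition of exponents on $\langle a\rangle$ is the group law. For $i\neq0$, we have $z=a^{ij}$ if and only if some $s$ satisfies $sas^{-1}=a^i$ and $sa^js^{-1}=z$. This defines the ring $\Z$ on $\langle a\rangle$, and hence $\N$ by the four-square theorem.

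For $b,c$ put $b_i=(ca^ic^{-1})b(ca^ic^{-1})^{-1}$. We let $(b,c,t,a^k)$ name the sequence $(tb_it^{-1}b_i^{-1})_{i<k}$. Length and entries are definable from a name. To see that every sequence $(g_i)_{i<k}$ has a name, take $b,c$ freely over $G$. Then $G$ and the $b_i$, for $i<k$, generate $G*\mathbb F_k$. Both $(b_i)_{i<k}$ and $(g_ib_i)_{i<k}$ are therefore free families. An HNN extension supplies $t$ with $tb_it^{-1}=g_ib_i$ for $i<k$, so these equations have a solution $b,c,t$ in $G$.

Thus the same formulas interpret $W(G)$ in every existentially closed $G$, using any parameter from a nonempty uniformly definable set.
\end{proof}

Infinitely generic groups are existentially closed and pairwise elementarily equivalent, and every countable group embeds in a countable one \cite[Section 5.3]{Hodges}.

\begin{cor}
If $G$ and $H$ are infinitely generic, then $L(G)\equiv L(H)$. Moreover, there are countable infinitely generic $G,H$ with $L(G)\not\cong L(H)$.
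\end{cor}

\begin{proof}
The first statement follows from Lemma \ref{ec} and Theorem \ref{elementary}(2). For the second, fix a countable infinitely generic $G$. Some countable group does not embed in the unitary group of $L(G)$ \cite{Ozawa}. Take $H$ containing it.
\end{proof}

These $G$ and $H$ are not isomorphic, so $G\nbaf_2H$ by \cite[Proposition 5.6]{GHT}. Hence the hypothesis of Theorem \ref{elementary}(2) is strictly weaker than $\baf_\omega$.

\section{Some open questions}

Corollary \ref{countable} stops short of the rigidity conjectured in \cite{GHT}, and our spectral gap argument needs $n\geq4$.

\begin{question}
For $n\geq3$ and countable fields of characteristic $0$, does $L(\PSL_n(K))\cong L(\PSL_n(K'))$ imply $K\cong K'$?
\end{question}

We have not optimized the number of quantifiers in Theorem \ref{elementary}(1).

\begin{question}
For every $m\geq1$, are there ICC groups $G\baf_mH$ whose factors are distinguished by a first-order sentence with $m+1$ blocks of quantifiers?
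\end{question}

\section{An extension to arbitrary crossed products}

As in \cite[Section 6]{GHT}, a trace-preserving action $G\acts^\sigma M$ is a metric structure with a discrete sort for $G$, the usual sorts for $M$, and function symbols for $\sigma$. The difficulty noted there is that responses in the game are only approximate, while an element of the crossed product may involve arbitrarily many coefficients. We overcome it by padding: the universal modulus demands more accuracy from later entries of a tuple.

An \textbf{expression} is a formal object
\[
t=T_R\Bigl(\sum_{s=1}^k\lambda_s\,x_{i_s}\,u_{x_{j_s}}\Bigr),
\]
where $\lambda_s\in\C$, the $x_{i_s}$ are unit ball variables, and the $x_{j_s}$ are group variables. Its \textbf{weight} is $w(t)=\sum_s|\lambda_s|/i_s$. A tuple $\vec a=(a_1,a_2,\ldots)$ of the appropriate sorts in $G\acts M$ gives an element $t(\vec a)$ in the ball of radius $R$ of $M\rtimes G$. Theorem \ref{crossed} is the case of empty tuples in the following lemma.

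\begin{lem}
Let $\vec a$ and $\vec b$ be tuples in $G\acts M$ and $H\acts N$ with $r^{\Omega_U}_{1+\alpha}(\vec a,\vec b)<1$. For every weak modulus $\Omega$ and all expressions $\vec t=(t_1,\ldots,t_m)$ in the corresponding variables,
\[
r^\Omega_\alpha\bigl(\vec t(\vec a),\vec t(\vec b)\bigr)\leq\Omega\bigl(w(t_1),\ldots,w(t_m)\bigr).
\]
\end{lem}

\begin{proof}
Write $B$ for the right side. We argue by induction on $\alpha$.

Let $\alpha=0$. Fix a basic $\Omega$-formula $\psi$ and $\delta>0$. In each expression, the argument of $T_R$ has norm at most $\sum_s|\lambda_s|$, so $T_R$ can be uniformly approximated by $*$-polynomials. Hence $\psi(\vec t(\vec x))$ is a uniform limit of continuous functions of finitely many traces of $*$-monomials in the $x_i$ and $u_{x_j}$.

Using $u_gy=\sigma_g(y)u_g$, each monomial can be written as $yu_g$, where $y$ and $g$ are terms in the language of actions. Its trace is $\tau(y)(1-d(g,e))$. It follows that there are a finite set $\Xi$ of atomic formulas and $\delta'>0$ with this property: if $\vec b'$ in $H\acts N$ agrees with $\vec a$ on $\Xi$ to within $\delta'$, then $|\psi(\vec t(\vec a))-\psi(\vec t(\vec b'))|<\delta$.

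Extend $\vec a$ by a long string of dummy entries, followed by a second copy of $\vec a$. If the string is long enough, then for each $\chi\in\Xi$, the formula $\chi/\delta'$ evaluated on the second copy is a basic $\Omega_U$-formula. Since $r_1^{\Omega_U}(\vec a,\vec b)<1$, this move has a response with $r^{\Omega_U}_0<1$. The part $\vec b'$ of the response corresponding to the second copy agrees with $\vec a$ on $\Xi$ to within $\delta'$.

Let $i'>i$ be the position of the second copy of $a_i$. Then $i\cdot d(x_i,x_{i'})$ is also a basic $\Omega_U$-formula, so $d(b_i,b_i')<1/i$. In particular, the group entries of $\vec b$ and $\vec b'$ coincide. Lemma \ref{truncation} gives $\|t_j(\vec b)-t_j(\vec b')\|_2\leq w(t_j)$. Therefore $|\psi(\vec t(\vec a))-\psi(\vec t(\vec b))|<\delta+B$. As $\psi$ and $\delta$ were arbitrary, this proves the base case.

Now let $\beta<\alpha$, let $\vec y$ be a tuple in $M\rtimes G$, and let $\delta>0$. By Lemma \ref{truncation} and the density of finite sums, there are a tuple $\vec c$ and expressions $\vec s$ of the right sorts with $\|y_j-s_j(\vec a\vec c)\|_2<\delta$. By beginning $\vec c$ with enough dummy entries, we can arrange that $w(s_j)<\delta$ for every $j$. Since $1+\beta<1+\alpha$, there is $\vec d$ with $r^{\Omega_U}_{1+\beta}(\vec a\vec c,\vec b\vec d)<1$. The induction hypothesis and subadditivity give
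\[
r_\beta^\Omega\bigl(\vec t(\vec a)\,\vec y,\ \vec t(\vec b)\,\vec s(\vec b\vec d)\bigr)\leq B+2\,\Omega(\underbrace{0,\ldots,0}_{m},\underbrace{\delta,\ldots,\delta}_{|\vec y|}).
\]
The last term tends to $0$ with $\delta$. The other direction is symmetric.
\end{proof}

\begin{remark}
The modulus in the hypothesis of Theorem \ref{crossed} cannot be arbitrary. Take $\Omega(\vec\delta)=\delta_1$, which sees only the first element played. The trivial actions of $\Z/2$ and $(\Z/2)^2$ on $\C$ are then equivalent at every level, since both groups have only elements of orders $1$ and $2$. Their crossed products $\C^2$ and $\C^4$ differ at level $1$, as a projection of trace $1/4$ shows. We do not know whether $\Omega_L$ can replace $\Omega_U$ in the hypothesis.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHV} B. Bekka, P. de la Harpe, and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

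\bibitem{BDNT} I. Ben Yaacov, M. Doucha, A. Nies, and T. Tsankov, \emph{Metric Scott analysis}, Adv. Math. 318 (2017).

\bibitem{BCI} R. Boutonnet, I. Chifan, and A. Ioana, \emph{II$_1$ factors with nonisomorphic ultrapowers}, Duke Math. J. 166 (2017).

\bibitem{BO} N. Brown and N. Ozawa, \emph{$\mathrm C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{Connes} A. Connes, \emph{A factor of type II$_1$ with countable fundamental group}, J. Operator Theory 4 (1980).

\bibitem{DVVV} B. De Bondt, A. Vaccaro, B. Veli\v ckovi\'c, and A. Vignati, \emph{Games on AF-algebras}, arXiv:2204.04087.

\bibitem{Gap} I. Goldbring, \emph{Spectral gap and definability}, arXiv:1805.02752.

\bibitem{Gold} I. Goldbring, \emph{A non-uniformly inner amenable group}, arXiv:2311.15409.

\bibitem{GHT} I. Goldbring and M. Harrison-Trainor, \emph{Back-and-forth equivalent group von Neumann algebras}, arXiv:2403.16181.

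\bibitem{HP} P. H\'ajek and P. Pudl\'ak, \emph{Metamathematics of first-order arithmetic}, Springer, 1993.

\bibitem{Hodges} W. Hodges, \emph{Building models by games}, Cambridge University Press, 1985.

\bibitem{IPV} A. Ioana, S. Popa, and S. Vaes, \emph{A class of superrigid group von Neumann algebras}, Ann. of Math. 178 (2013).

\bibitem{McAloon} K. McAloon, \emph{On the complexity of models of arithmetic}, J. Symbolic Logic 47 (1982).

\bibitem{MPSS} R. Miller, B. Poonen, H. Schoutens, and A. Shlapentokh, \emph{A computable functor from graphs to fields}, J. Symbolic Logic 83 (2018). Numbering as in arXiv:1510.07322.

\bibitem{Ozawa} N. Ozawa, \emph{There is no separable universal II$_1$-factor}, Proc. Amer. Math. Soc. 132 (2004).

\bibitem{OzawaCEP} N. Ozawa, \emph{About the Connes embedding conjecture: algebraic approaches}, Jpn. J. Math. 8 (2013).

\bibitem{Peterson} J. Peterson, \emph{On ultraproduct approximations and property (T) factors}, arXiv:2605.16669.

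\bibitem{Popa} S. Popa, \emph{Deformation and rigidity for group actions and von Neumann algebras}, Proceedings of the ICM (Madrid, 2006), Vol. I, Eur. Math. Soc., 2007.

\end{thebibliography}

\end{document}
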